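\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand\C{\mathbb{C}}
\newcommand\Zb{\mathbb{Z}}
\newcommand\Ec{\mathcal{E}}
\newcommand\Hc{\mathcal{H}}
\newcommand\Mc{\mathcal{M}}
\newcommand\Oc{\mathcal{O}}
\newcommand\Sc{\mathcal{S}}

\title{On the Nature of Quarter-Plane Walks with a Finite Group:\\
a Proof without Elliptic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fayolle and Raschel \cite{FR} determined the nature of the bivariate counting generating functions of the 23 quarter-plane walks with small steps and a finite group: all are holonomic, and exactly 4 are algebraic. They deduced this from a general criterion, obtained through the elliptic uniformization of the kernel curve. We give a short self-contained proof of the criterion and of the classification. The maximum principle and a count of linear conditions show that every Tutte invariant is algebraic. Differentiating the functional equation with respect to a rational invariant then gives holonomy, and one coefficient of a minimal polynomial gives the obstruction to algebraicity.
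\end{abstract}

\noindent\emph{Keywords: algebraic, holonomic, generating function, quarter-plane, invariant, orbit sum.}

\noindent\emph{AMS Subject Classification: primary 05A15; secondary 30D05, 60G50.}

\section{Introduction}\label{Introduction}

Consider lattice paths which start at the origin, stay in $\Zb_+^2$, and take their steps in a set $\Sc\subset\{-1,0,1\}^2\setminus\{(0,0)\}$. Their counting generating function (CGF) is the series $F(x,y,z)$ in which the coefficient of $x^iy^jz^k$ is the number of paths of length $k$ ending at $(i,j)$. One would like to know when it is algebraic, and when it is \emph{holonomic}, meaning that its derivatives of all orders span a finite-dimensional space over the rational functions.

Put $S(x,y)=\sum_{(i,j)\in\Sc}x^iy^j$ and $K(x,y)=xy[S(x,y)-1/z]$. Removing the last step of a path gives the equation (see \cite{BMM})
\begin{equation}\label{FE}
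K(x,y)F(x,y,z)=A(x)+B(y)-xy/z,
\end{equation}
where
\[
A(x)=K(x,0)F(x,0,z),\qquad B(y)=K(0,y)F(0,y,z)-K(0,0)F(0,0,z).
\]
The two roots of $K$ in $y$, and its two roots in $x$, are exchanged by the respective involutions
\begin{equation}\label{W}
(x,y)\mapsto\Bigg(x,\frac{\sum_{(i,-1)\in\Sc}x^i}{y\sum_{(i,1)\in\Sc}x^i}\Bigg),
\qquad
(x,y)\mapsto\Bigg(\frac{\sum_{(-1,j)\in\Sc}y^j}{x\sum_{(1,j)\in\Sc}y^j},y\Bigg),
\end{equation}
which generate a group $W$. Bousquet-M\'elou and Mishna \cite{BMM} reduced the problem to 79 step sets. They found $W$ to be finite for the following 23, each of which has steps with $i=1$, with $i=-1$, with $j=1$ and with $j=-1$:
\begin{itemize}
\item[(i)] $\{\leftarrow,\downarrow,\nearrow\}$, $\{\rightarrow,\uparrow,\swarrow\}$, their union, and Gessel's walk $\{\leftarrow,\rightarrow,\nearrow,\swarrow\}$;
\item[(ii)] 16 sets such that $S(1/x,y)=S(x,y)$;
\item[(iii)] $\{\uparrow,\leftarrow,\searrow\}$, $\{\uparrow,\leftarrow,\searrow,\downarrow,\rightarrow,\nwarrow\}$ and $\{\leftarrow,\rightarrow,\nwarrow,\searrow\}$.
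\end{itemize}

\begin{theo}[cf.\ \cite{FR}]\label{Main}
Fix $z\in\C$ with $0<|z|<1/|\Sc|$. For the 23 walks above, the function $(x,y)\mapsto F(x,y,z)$ is holonomic. It is algebraic for the 4 walks of {\rm(i)}, and not algebraic for the 19 walks of {\rm(ii)} and {\rm(iii)}.
\end{theo}

Holonomy and algebraicity were first established, for the trivariate series, in \cite{BMM} and \cite{BK}. Fayolle and Raschel \cite{FR} derived the bivariate statement from a criterion for a more general equation, which is theorem~\ref{General} below. They rely on chapters 3 and 4 of the book \cite{FIM}, where the curve $K=0$ is uniformized, the unknown functions are continued to its universal covering, and a difference equation is solved with the Weierstrass $\zeta$-function. Uniformization and continuation also underlie the later unified treatments \cite{KR,DR,EP,DEPR}, the last of which handles the variable $z$ as well.

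The known proofs without elliptic functions treat the families separately. The 19 walks of (ii) and (iii) are solved in \cite{BMM} by positive parts of rational series, and their transcendence is studied by computer algebra in \cite{BCHKP}. Gessel's walk has an elementary solution in \cite{BM}. The work closest to ours is that of Bernardi, Bousquet-M\'elou and Raschel \cite{BBMR}, who solve the 4 walks of (i) with Tutte's invariants. Their method, extended in \cite{BH}, requires a vanishing orbit sum, and eliminates the poles of two invariants by a calculation specific to each walk.

The aim of this paper is to show that invariants give the whole result of \cite{FR} at once. As in \cite{FR}, $z$ is a parameter, and we make no claim about the dependence on it. The argument has three steps.
\begin{enumerate}
\item If $u(x)=v(y)$ on the curve, with $u,v$ meromorphic in the closed unit disc, then $u$ and $v$ are algebraic.
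\item On the curve, (\ref{FE}) reads $A(x)+B(y)=xy/z$. There is a linear differential operator which kills the right-hand side and keeps the variables separated on the left. By step 1, $A$ and $B$ are holonomic.
\item If $A$ and $B$ are algebraic, the means of their conjugates form a rational solution of the same equation. Conversely, by step 1, a rational solution forces $A$ and $B$ to be algebraic.
\end{enumerate}
For theorem~\ref{Main} we need no uniformization, no analytic continuation, and no knowledge of the genus or of the position of the branch points.

Several ingredients are borrowed, though all are proved below. From \cite{BBMR} come the rational invariant, lemma~\ref{Decoupling}, and the idea of removing poles until an invariant is constant. Our count of conditions is the classical one showing that two meromorphic functions on a compact Riemann surface are algebraically dependent. Averaging over conjugates is a standard device of differential algebra, and the use of Hilbert's theorem 90 comes from chapter 4 of \cite{FIM}. What we have not found in the literature is step 2, and the use of these classical devices to carry out steps 1 and 3 for all walks together.

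Section~\ref{Criterion} proves the general results, and section~\ref{Nature} applies them to the 23 walks. Section~\ref{GeneralEq} and the appendix concern the general equation only, and are not needed for theorem~\ref{Main}.

\section{A criterion for kernels with a finite group}\label{Criterion}

Let
\[
Q(x,y)=xy[1-P(x,y)],\qquad P(x,y)=\sum_{|i|,|j|\le1}p_{ij}x^iy^j,\qquad p_{ij}\in\C.
\]
We suppose that $Q$ has degree 2 in each variable, and no non-constant factor depending on one variable only. In sections \ref{Group} and \ref{AlgHol} we also suppose
\begin{equation}\label{small}
\sum_{i,j}|p_{ij}|<1.
\end{equation}

\subsection{The curve and the group}\label{Group}

Let $\Ec$ be the compact Riemann surface of the curve $Q=0$, with one component for each irreducible factor of $Q$. Since $|Q-xy|<|xy|$ for $|x|=|y|=1$, Rouch\'e's theorem shows that for $|x|=1$ the polynomial $Q(x,\cdot)$ has one simple root in the open unit disc and no other root in the closed disc. The same holds with $x$ and $y$ exchanged. In particular $Q$ is not a square, the functions $x$ and $y$ are two-sheeted branched coverings of the sphere by $\Ec$, and we have the following property.
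\begin{itemize}
\item[(R)] \emph{Above each $x$ of modulus $1$ lie one point with $|y|<1$ and one with $1<|y|\le\infty$; likewise with $x$ and $y$ exchanged.}
\end{itemize}
Let $\xi$ and $\eta$ be the involutions of $\Ec$ which exchange the sheets of $x$ and of $y$ respectively. \emph{We assume from now on that the group $\Hc=\langle\xi,\eta\rangle$ is finite.} Set
\[
U=\{|x|<1\}\subset\Ec,\qquad V=\{|y|<1\}\subset\Ec.
\]
Then $\xi(U)=U$ and $\eta(V)=V$. As $x$ and $y$ are open maps, the points with $|x|=1,|y|<1$ or $|x|<1,|y|=1$ belong to the closure of $U\cap V$. In particular $U\cap V$ is not empty.

\begin{lem}\label{Connected}
The sets $U$ and $V$ are connected, and $Q$ is irreducible.
\end{lem}

\begin{proof}
Suppose that $U$ is not connected. Then by (R) the set $\{|x|\le1\}$ consists of two disjoint closed discs $\overline{U}_0,\overline{U}_1$, exchanged by $\xi$, with $|y|<1$ on $\partial U_0$ and $|y|>1$ on $\partial U_1$. By (R) again, $\{|x|<1,|y|=1\}$ is a single closed curve, so it lies in one of the discs. Replacing $y$ by $1/y$ preserves (R), $\xi$ and $\eta$, and exchanges the two indices. We may thus assume that this curve lies in $U_1$.

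Then $|y|\ne1$ on $\overline{U}_0$, so that $|y|<1$ there. On the other hand $y(U_1)$ contains the closed unit disc: its intersection with this disc is non-empty, relatively open, and closed because $|y|>1$ on $\partial U_1$. Each point of $\overline{U}_0$ therefore shares its value of $y$ with a point of $U_1$, that is, $\eta(\overline{U}_0)\subset U_1$. So $\xi\circ\eta$ maps $\overline{U}_0$ into the proper subset $U_0$, which is impossible for a map of finite order.

Hence $U$ is connected, and so is $V$ by symmetry. Every component of $\Ec$ meets $U$, so $\Ec$ is connected.
\end{proof}

Let $L$ be the field of rational functions on $\Ec$. The involutions $\xi$ and $\eta$ act on $L$, with fixed fields $\C(x)$ and $\C(y)$. Let $n$ be the order of the automorphism $\delta=\eta\xi$ of $L$, so that $\Hc$ is dihedral of order $2n$. The \emph{orbit sum} of $H\in L$ is
\begin{equation}\label{orbit}
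\Oc(H)=\sum_{k=0}^{n-1}\delta^k(H-\eta H)=\sum_{k=0}^{n-1}\delta^k(H-\xi H),
\end{equation}
the two sums being equal because $\eta=\delta\xi$. The next lemma is essentially theorem 4.11 of \cite{BBMR}.

\begin{lem}\label{Decoupling}
We have $\Oc(H)=0$ if and only if $H\in\C(x)+\C(y)$.
\end{lem}

\begin{proof}
By (\ref{orbit}), $\Oc$ vanishes on $\C(y)$ and on $\C(x)$. Conversely, let $\Oc(H)=0$, and put
\[
b=H-\eta H,\qquad a=-\frac1n\sum_{k=0}^{n-1}k\,\delta^kb,\qquad \alpha=\frac{a+\xi a}{2}\in\C(x).
\]
Then $a-\delta a=b-\Oc(H)/n=b$. Applying $-\eta$ gives $\xi a-\eta a=b$. The mean of these two identities is $\alpha-\eta\alpha=b$, so $H-\alpha$ is fixed by $\eta$ and lies in $\C(y)$.
\end{proof}

\subsection{Invariants, holonomy and algebraicity}\label{AlgHol}

Let $\Mc$ be the field of functions meromorphic in a neighbourhood of the closed unit disc. An \emph{invariant} is a pair $(u,v)\in\Mc^2$ such that $u(x)=v(y)$ on $U\cap V$.

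The coefficients of the polynomial $\prod_{g\in\Hc}(T-gx)$ are fixed by $\xi$ and $\eta$, and they are not all constant, since $x$ is a root. Choosing a non-constant one, we obtain non-constant rational functions $I,J$ with
\[
I(x)=J(y)\quad\text{on }\Ec.
\]

\begin{lem}\label{Invariant}
If $(u,v)$ is an invariant, then $u$ and $v$ are algebraic.
\end{lem}

\begin{proof}
Let $m$ be the total number of poles of $u,v,I,J$ in the closed unit disc, counted with multiplicity. For a polynomial $R$ of degree at most $d$ in each of two variables, consider the invariant
\[
(\varphi,\chi)=\big(R(u,I),R(v,J)\big).
\]
We ask that $\varphi$ and $\chi$ have no pole in the closed disc, and that $\varphi(0)=0$. These are at most $dm+1$ homogeneous linear conditions on the $(d+1)^2$ coefficients of $R$. For large $d$ they have a solution $R\ne0$.

By (R) and continuity, any value taken on the unit circle by one of $\varphi,\chi$ is taken in the open disc by the other. The larger of their two maximum moduli is attained on the circle by one of them, hence at an interior point by the other, which must be constant. Both are then equal to the same constant, namely $\varphi(0)=0$. So $R(u,I)=R(v,J)=0$. These are non-trivial algebraic equations for $u$ and $v$, because $I$ and $J$ are not constant.
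\end{proof}

\begin{prop}\label{Key}
Let $A,B\in\Mc$ and $H\in L$ satisfy
\begin{equation}\label{ABH}
A(x)+B(y)=H\quad\text{on }U\cap V.
\end{equation}
Then $A$ and $B$ are holonomic. Both are algebraic if $\Oc(H)=0$, and neither is algebraic if $\Oc(H)\ne0$.
\end{prop}

\begin{proof}
\emph{Holonomy.} The derivation $\partial h=dh/dI$ acts on the meromorphic functions of any open subset of $\Ec$, and preserves $L$. Since $L$ has finite dimension over $\C(I)$, the functions $H,\partial H,\partial^2H,\dots$ are linearly dependent over $\C(I)$. So $\Lambda H=0$ for some non-zero operator $\Lambda=\sum_k\lambda_k(I)\partial^k$ with rational $\lambda_k$. On functions of $x$ and on functions of $y$, this operator acts respectively as
\[
\Lambda_1=\sum_k\lambda_k(I(x))\Big(\frac1{I'(x)}\frac{d}{dx}\Big)^k,\qquad
\Lambda_2=\sum_k\lambda_k(J(y))\Big(\frac1{J'(y)}\frac{d}{dy}\Big)^k,
\]
which are non-zero operators with rational coefficients. Applying $\Lambda$ to (\ref{ABH}) shows that $(\Lambda_1A,-\Lambda_2B)$ is an invariant. By lemma~\ref{Invariant}, $\Lambda_1A$ and $\Lambda_2B$ are algebraic, hence holonomic. Therefore $A$ and $B$ are holonomic.

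\emph{Algebraicity.} If $\Oc(H)=0$, lemma~\ref{Decoupling} gives $H=\alpha(x)+\beta(y)$ with $\alpha,\beta$ rational. Then $(A-\alpha,\beta-B)$ is an invariant, and lemma~\ref{Invariant} applies.

\emph{Converse.} Suppose for instance that $A$ is algebraic. As $U$ is connected, its meromorphic functions form a field containing $L$. Let
\[
M(T)=T^d-d\alpha T^{d-1}+\cdots\in L[T]
\]
be the minimal polynomial over $L$ of the element $A(x)$ of this field. The automorphism $\xi$ preserves $L$ and fixes $A(x)$, so it fixes $M$. Hence $\alpha\in\C(x)$. The irreducible polynomial
\[
(-1)^dM(H-T)=T^d-d(H-\alpha)T^{d-1}+\cdots
\]
vanishes at $B(y)$ on $U\cap V$, hence on the connected set $V$. It is thus the minimal polynomial of $B(y)$ on $V$, and the same argument with $\eta$ gives $H-\alpha\in\C(y)$. So $\Oc(H)=0$ by lemma~\ref{Decoupling}.
\end{proof}

\subsection{The general functional equation}\label{GeneralEq}

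The criterion of \cite{FR} concerns the equation
\begin{equation}\label{GFE}
Q(x,y)\pi(x,y)=q(x,y)\pi(x)+\widetilde q(x,y)\widetilde\pi(y)+q_0(x,y),
\end{equation}
where $q,\widetilde q,q_0$ are rational functions which define elements of $L$, the first two being non-zero. We allow either of two settings.
\begin{itemize}
\item[(a)] \emph{Counting.} Condition (\ref{small}) holds, and the three unknown functions are holomorphic in a neighbourhood of $|x|,|y|\le1$.
\item[(b)] \emph{Stationary measures.} The $p_{ij}$ are non-negative with sum $1$, and the unknown functions are holomorphic for $|x|,|y|<1$ and continuous for $|x|,|y|\le1$. As in \cite{FR}, the curve is irreducible of genus $1$. The objects $L,\xi,\eta,\delta$ are defined as above.
\end{itemize}
Writing $h_g$ for $gh$, define in $L$
\[
f=\frac{q\,\widetilde q_\eta}{\widetilde q\,q_\eta},\qquad
\psi=\frac{q_0\,\widetilde q_\eta}{q_\eta\,\widetilde q}-\frac{(q_0)_\eta}{q_\eta},\qquad
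N(f)=\prod_{i=0}^{n-1}f_{\delta^i}.
\]

\begin{theo}[\cite{FR}, corollary 2.3 and theorem 2.5]\label{General}
In setting {\rm(a)} or {\rm(b)}, let $\Hc$ have order $2n$ and let $N(f)=1$. Then $\pi(x)$, $\widetilde\pi(y)$ and $\pi(x,y)$ are holonomic. Each of them is algebraic if and only if
\begin{equation}\label{CNS}
\sum_{k=0}^{n-1}\frac{\psi_{\delta^k}}{\prod_{i=1}^kf_{\delta^i}}=0\quad\text{in }L.
\end{equation}
This condition is equivalent to the one obtained by exchanging the roles of $x$ and $y$.
\end{theo}

\begin{proof}
In setting (a) we have (\ref{small}), together with
\begin{equation}\label{oncurve}
\pi,\widetilde\pi\in\Mc,\qquad q\,\pi(x)+\widetilde q\,\widetilde\pi(y)+q_0=0\quad\text{on }U\cap V.
\end{equation}
By the appendix, the same is true in setting (b) after a rescaling of $x$ and $y$, which affects neither the hypothesis $N(f)=1$ nor the conclusions.

We first separate the variables in $q/\widetilde q$, by the usual proof of Hilbert's theorem 90. Since $ff_\eta=1$, the additive maps $h\mapsto h_\xi$ and $h\mapsto fh_\eta$ are involutions of $L$. The $n$-th power of their product $h\mapsto fh_\delta$ is multiplication by $N(f)=1$. They therefore define an action of the dihedral group $\Hc$, of the form $h\mapsto c(g)h_g$ with $c(g)\in L\setminus\{0\}$. Distinct automorphisms of a field are linearly independent, so $r=\sum_{g\in\Hc}c(g)h_g$ is non-zero for some $h$. This element is fixed by the action: $r=r_\xi$ and $r=fr_\eta$. In other words,
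\[
r\in\C(x),\qquad s:=r\,\widetilde q/q\in\C(y).
\]

Multiplying (\ref{oncurve}) by $r/q$ gives (\ref{ABH}) with $A=r\pi$, $B=s\widetilde\pi$ and $H=-rq_0/q$. Moreover $f=r/r_\delta$ and $\psi=(H_\eta-H)/r_\delta$. Thus $\prod_{i=1}^kf_{\delta^i}=r_\delta/r_{\delta^{k+1}}$, and the sum in (\ref{CNS}) equals $-\Oc(H)/r_\delta$. By (\ref{orbit}), the symmetric sum likewise equals $-\Oc(H)/s_{\delta^{-1}}$. So both conditions mean $\Oc(H)=0$, and proposition~\ref{Key} gives the assertions on $\pi(x)$ and $\widetilde\pi(y)$.

By (\ref{GFE}), $\pi(x,y)$ is a combination of $\pi(x)$, $\widetilde\pi(y)$ and $1$ with rational coefficients. It is therefore holonomic, and algebraic under (\ref{CNS}). Conversely, if it is algebraic, fixing a generic value of $y$ in (\ref{GFE}) shows that $\pi(x)$ is algebraic.
\end{proof}

\section{Nature of the CGF for the 23 walks}\label{Nature}

Let $\Sc$ be one of the 23 step sets and let $0<|z|<1/|\Sc|$. We take $P=zS$, so that $Q=-zK$ has degree 2 in each variable and (\ref{small}) holds.

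Suppose that $x-x_0$ divides $K$. Then $x_0$ is a root of $K(x,0)$, a non-zero polynomial of degree at most 2 with coefficients in $\{0,1\}$. So $x_0=0$ or $|x_0|=1$. But $K(0,y)\not\equiv0$, and $K$ has no zero with $|x|=|y|=1$. Hence $K$ has no factor in $x$ alone, nor, by symmetry, in $y$ alone. Finally, the maps (\ref{W}) induce $\xi$ and $\eta$ on $\Ec$, so $\Hc$ is a quotient of $W$ and is finite. All the assumptions of section~\ref{Group} are met.

\begin{prop}\label{Sums}
The element $\Oc(xy)$ of $L$ is zero for the walks of {\rm(i)}, and non-zero for those of {\rm(ii)} and {\rm(iii)}.
\end{prop}

\begin{proof}
The alternating sum $\Sigma$ of $xy$ over $W$ restricts on $\Ec$ to $(|W|/|\Hc|)\,\Oc(xy)$, so we may work with either. These sums go back to \cite{BMM}. We take the three families in turn.

\medskip\noindent\textbf{(i)} For these 4 walks $\eta(x,y)=(1/(xy),y)$. So $xy+1/x$ is fixed by $\eta$. Hence $xy\in\C(x)+\C(y)$ and $\Oc(xy)=0$.

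\medskip\noindent\textbf{(ii)} Here $\eta(x,y)=(1/x,y)$ commutes with $\xi$, and $\Sigma=(x-1/x)(y-\xi y)$. Neither factor is zero in the field $L$.

\medskip\noindent\textbf{(iii)} Here $\eta(x,y)=(y/x,y)$. For the first two walks $\xi(x,y)=(x,x/y)$, and
\[
\Sigma=xy-\frac{y^2}{x}+\frac{y}{x^2}-\frac1{xy}+\frac{x}{y^2}-\frac{x^2}{y}
=\frac{(xy-1)(x^2-y)(y^2-x)}{x^2y^2}.
\]
For the third walk $\xi(x,y)=(x,x^2/y)$, and
\begin{align*}
\Sigma&=xy-\frac{y^2}{x}+\frac{y^2}{x^3}-\frac{y}{x^3}+\frac1{xy}-\frac{x}{y^2}+\frac{x^3}{y^2}-\frac{x^3}{y}\\
&=\frac{(y-1)(x^2-1)(x^2-y)(y-x)(y+x)}{x^3y^2}.
\end{align*}
Every factor has degree less than 2 in one of the variables, so none is divisible by the irreducible polynomial $K$. Thus $\Sigma\ne0$ in $L$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{Main}]
Choose $\rho>1$ with $\rho^2|z||\Sc|<1$. The series $F$ converges for $|x|,|y|\le\rho$. Hence the functions $A,B$ of (\ref{FE}) belong to $\Mc$, and they satisfy (\ref{ABH}) with $H=xy/z$. By propositions \ref{Key} and \ref{Sums}, they are holonomic for all 23 walks and algebraic for those of (i). By (\ref{FE}), the same holds for $F$. For the other 19 walks $A(x)=K(x,0)F(x,0,z)$ is not algebraic, and so neither is $F$.
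\end{proof}

\appendix
\section{About the probabilistic setting}

We show that in setting (b) a rescaling yields (\ref{small}) and (\ref{oncurve}). It takes at most one step of the classical continuation by means of the functional equation (cf.\ \cite{FIM}).

The drift $\big(\sum ip_{ij},\sum jp_{ij}\big)$ is not zero. Otherwise $(1,1)$ would be a singular point of the curve, the discriminant of $Q$ in $y$, which has degree at most 4, would have a multiple root, and the genus would be $0$. By symmetry we may assume that $\mu=\sum jp_{ij}\ne0$. This number is the derivative of $P(1,\rho)$ at $\rho=1$. We claim that there is $\rho_2>0$ with $P(1,\rho_2)<1$ such that $\widetilde\pi$ is meromorphic near the disc $|y|\le\rho_2$, and
\begin{equation}\label{relation}
q\,\pi(x)+\widetilde q\,\widetilde\pi(y)+q_0=0\quad\text{on }\Ec\cap\{|x|<1,\ |y|<\rho_2\}.
\end{equation}

If $\mu>0$, any $\rho_2$ slightly smaller than $1$ will do. If $\mu<0$, choose $\rho_3>1$ with $P(1,\rho)<1$ for $1<\rho<\rho_3$. By Rouch\'e's theorem, for $1<|y|<\rho_3$ the polynomial $Q(\cdot,y)$ has exactly one root $X(y)$ in the open unit disc. The function $X$ is holomorphic, bounded and algebraic on this annulus, so it extends continuously to $|y|=1$. Define on the annulus
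\[
\widetilde\pi(y)=-\frac{q(X(y),y)\,\pi(X(y))+q_0(X(y),y)}{\widetilde q(X(y),y)}.
\]
Outside a finite set, this function is holomorphic, is continuous up to the unit circle, and agrees there with the original $\widetilde\pi$ by (\ref{GFE}). By Morera's theorem it continues $\widetilde\pi$ to the disc $|y|<\rho_3$ minus that finite set. Near each exceptional point it grows at most like a negative power of the distance, because $\pi$ is bounded and the other terms are algebraic. These points are thus at worst poles. Any $\rho_2\in(1,\rho_3)$ now satisfies the claim, since (\ref{relation}) holds for $|y|>1$ by the uniqueness of $X(y)$.

Finally choose $\rho_1<1$ so close to $1$ that $P(\rho_1,\rho_2)<1$, and substitute $(\rho_1x,\rho_2y)$ for $(x,y)$. Up to a constant factor, $Q$ keeps its form, with weights $p_{ij}\rho_1^i\rho_2^j$ of sum less than $1$. So (\ref{small}) holds, and (\ref{relation}) gives (\ref{oncurve}).

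\end{document}
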